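\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\sA{{\mathscr A}}
\def\sC{{\mathscr C}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sG{{\mathscr G}}
\def\sH{{\mathscr H}}
\def\bs{\mathbf{s}}
\def\fm{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Skip-free Hunt processes and quasidiffusions]{On the equivalence of regularized Markov processes, skip-free Hunt processes and quasidiffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31C25, 60J35, 60J60.}

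\begin{abstract}
A theorem of Liping Li identifies three Markov processes on a nearly closed subset of the line: the process obtained by regularizing a Dirichlet form with discontinuous scale, the skip-free Hunt process on its natural scale, and the quasidiffusion without killing inside. We give a short proof of this theorem in its full generality. After linear interpolation across the gaps of the state space, the three resolvents solve one boundary value problem, and convexity shows that this problem has at most one solution. The proof needs neither the Blumenthal--Getoor--McKean theorem, nor stochastic calculus with jumps, nor trace Dirichlet forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A regular diffusion on an interval can be described by its Dirichlet form, by its exit probabilities and mean exit times, or as a time change of Brownian motion. Each description still makes sense when the state space has gaps. The main result of Li \cite[Theorem~6.1]{L22} says that they still agree. Given a nearly closed set $E\subset\bR$ and a fully supported Radon measure $\mu$ on $E$, the following processes have the same transition function:
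\begin{itemize}
\item[(i)] the \emph{image regularized Markov process} of a triple $(I,\bs,\fm)$ whose regularization has state space $E$ and speed measure $\mu$, where the scale $\bs$ may have jumps and flat pieces;
\item[(ii)] a \emph{skip-free Hunt process} on $E$, on its natural scale and with speed measure $\mu$;
\item[(iii)] the \emph{quasidiffusion} on $E$ with speed measure $2\mu$ and no killing inside.
\end{itemize}
The first model extends the work of Sch\"utze \cite{S79}, and the second was introduced in \cite{L22}. For the third see, e.g., \cite{S63,KW82,K86}. All definitions are recalled below, and the precise statement is Theorem~\ref{THM}.

The proof in \cite{L22} passes from one process to another. To link (i) with (iii), it identifies the Dirichlet form of (i) as a trace of the Brownian form. To compute the speed measure of (iii) in the sense of (ii), it starts from the semimartingale decomposition of \cite{BK87}, determines the semimartingale local times of the quasidiffusion, and applies the It\^o--Tanaka--Meyer formula with jumps. To return from (ii), it uses the Blumenthal--Getoor--McKean theorem and the Revuz correspondence. The material was later divided between \cite{L23a} and \cite{L23b}, which continue to rely on trace forms and on semimartingale local times respectively.

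We instead compare each process with the equation
\begin{equation}\label{eq:intro}
\tfrac12 u''=(\alpha u-f)\mu
\end{equation}
for its resolvent $u=R_\alpha f$. For (i), the equation is the variational characterization of the resolvent. For (ii), let $h$ be a mean exit time, so that $h''=-2\mu$ by the definition of speed measure. Wherever $c_1\le f-\alpha u\le c_2$, Dynkin's formula shows that $u-c_1h$ and $c_2h-u$ are concave. This yields both the continuity of $u$ and \eqref{eq:intro}. Finally, (iii) is an instance of (ii), because its mean exit times are integrals of the Brownian Green function. Reflecting endpoints need no separate boundary condition, since we continue $u$ as a constant beyond them. The uniqueness lemma for \eqref{eq:intro} also proves that the Dirichlet form in (i) is regular.

Several ideas are borrowed. Identifying a diffusion through Dynkin's formula and a maximum principle is the classical method; see \cite{F54,IM74} and \cite[Chapter~VII, \S3]{RY99}. Linear interpolation across gaps comes from the theory of strings \cite{KK74,KW82}. The interval $V$ below and the concave extension of mean exit times are taken from \cite{L22}. That the resolvent of a quasidiffusion solves \eqref{eq:intro} is well known; see \cite{KW82} and \cite{LL23}, where discontinuous scales are also treated by interpolation. Our contribution is to show that the classical method applies directly to an arbitrary skip-free Hunt process and gives the whole theorem. No result of \cite{L22,L23a,L23b,LL23} is used. We rely only on textbook facts about Hunt processes, regular Dirichlet forms and Brownian local time, stated where they are needed.

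The uniqueness lemma is proved in \S\ref{SEC2}. The three models are treated in \S\ref{SEC3}, \S\ref{SEC4} and \S\ref{SEC5}, and the theorem is assembled in \S\ref{SEC6}.

\subsection*{Notations}
We fix a \emph{nearly closed} set $E\subset\bR$ with endpoints $l:=\inf E<r:=\sup E$; this means that $E\cup\{l,r\}$ is closed in $[-\infty,\infty]$. We also fix a Radon measure $\mu$ on $E$ with full support. Put
\[
V:=(l^0,r^0),\qquad
l^0:=\begin{cases} l,& l\notin E,\\ -\infty,& l\in E,\end{cases}\qquad
r^0:=\begin{cases} r,& r\notin E,\\ \infty,& r\in E.\end{cases}
\]
Then $E$ is closed in $V$ and accumulates at each finite end of $V$. We regard $\mu$ as a Radon measure on $V$. The components of $V\setminus E$ are bounded intervals with both ends in $E$, called \emph{gaps}, together with the \emph{outer half-lines} $(-\infty,l)$ if $l\in E$ and $(r,\infty)$ if $r\in E$. For a function $u$ on $E$, we write $\tilde u$ for its extension to $V$ that is affine on the closure of each gap and constant on the closure of each outer half-line. Second derivatives are distributional.

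A process on $E$ has lifetime $\zeta$ and cemetery $\partial$, the point at infinity of $E$ (an isolated point if $E$ is compact). Functions vanish at $\partial$, and
\[
R_\alpha f(x):=\bE_x\int_0^\infty e^{-\alpha t}f(X_t)\,dt .
\]
Two processes are \emph{equivalent} if they have the same transition function.

\section{A boundary value problem for resolvents}\label{SEC2}

Call a continuous function $w$ on $V$ \emph{admissible} if $w(x)/(1+|x|)\to0$ at both ends of $V$. Thus $w$ vanishes at a finite end and is sublinear at an infinite one.

\begin{definition}
A right continuous Markov process on $E$ has \emph{property} (R) if, for all $\alpha>0$ and $f\in C_c(E)$, the extension $\tilde u$ of $u:=R_\alpha f$ is admissible and
\begin{equation}\label{eq:R}
\tilde u''=2(\alpha u-f)\mu\quad\text{on }V.
\end{equation}
\end{definition}

\begin{lemma}\label{LMU}
If $\alpha>0$ and $w$ is admissible with $w''=2\alpha w\mu$ on $V$, then $w=0$. Consequently any two processes with property {\rm(R)} are equivalent.
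\end{lemma}
\begin{proof}
Suppose that $O$ is a component of $\{w>0\}$. Then $w$ is convex on $O$, and $w(x)/(1+|x|)\to0$ at both ends of $O$. For $z<x<y$ in $O$,
\[
\frac{w(y)-w(x)}{y-x}\ge\frac{w(x)-w(z)}{x-z},
\]
and the right side has a non-negative limit as $z$ tends to the left end of $O$. So $w$ is non-decreasing on $O$. By symmetry it is also non-increasing, hence a positive constant. This forces $O=\bR$, and then $0=w''=2\alpha w\mu$ contradicts $\mu\ne0$. Thus $w\le0$, and the same argument applies to $-w$.

It follows that two processes with property (R) have the same $R_\alpha f(x)$ for $\alpha>0$, $f\in C_c(E)$ and $x\in E$. Since $t\mapsto\bE_xf(X_t)$ is bounded and right continuous, it is determined by its Laplace transform.
\end{proof}

\section{Dirichlet forms and image regularized Markov processes}\label{SEC3}

\subsection{A regular Dirichlet form on $E$}

Let $\sH$ consist of the locally absolutely continuous functions $v$ on $V$ with $v'\in L^2(V)$ that tend to $0$ at each finite end of $V$. Every $v\in\sH$ is admissible, because
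\begin{equation}\label{eq:holder}
|v(x)-v(y)|^2\le|x-y|\,\|v'\|_{L^2(V)}^2 .
\end{equation}
Define
\[
\sG:=\{u\in C(E)\cap L^2(E,\mu):\tilde u\in\sH\},\qquad
\sA(u_1,u_2):=\frac12\int_V\tilde u_1'\tilde u_2'\,dx,
\]
and write $\sA_\alpha:=\sA+\alpha(\cdot,\cdot)_\mu$.

Let $\Pi$ be the orthogonal projection of $L^2(V)$ onto the functions that are constant on each gap and zero on the outer half-lines. It averages over each gap and changes nothing on $E$, so it preserves integrals between points of $E$. Hence, for $v\in\sH$, the extension of $v|_E$ belongs to $\sH$ and has derivative $\Pi v'$. If moreover $v|_E\in L^2(E,\mu)$, then $v|_E\in\sG$ and
\begin{equation}\label{eq:proj}
\sA(v|_E,v|_E)\le\frac12\int_V(v')^2dx,\qquad
\sA(u,v|_E)=\frac12\int_V\tilde u'v'\,dx\quad(u\in\sG).
\end{equation}

We use three facts about a regular Dirichlet form. It has an associated symmetric Hunt process. For any such process and $f\in C_c(E)$, the function $R_\alpha f$ is a quasi-continuous version of the $L^2$-resolvent of $f$. Quasi-continuous functions that agree a.e.\ agree outside a set of zero capacity. See \cite[Theorems~7.2.1 and 4.2.3, Lemma~2.1.4]{FOT11}.

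\begin{proposition}\label{PRD}
$(\sA,\sG)$ is a regular Dirichlet form on $L^2(E,\mu)$, and every Hunt process associated with it has property {\rm(R)}.
\end{proposition}
\begin{proof}
By \eqref{eq:holder}, $u(x)^2\le2u(y)^2+4|x-y|\sA(u,u)$. Integrating in $y$ over a compact set of positive $\mu$-measure gives constants $C_x$ with
\begin{equation}\label{eq:point}
u(x)^2\le C_x\,\sA_1(u,u),\qquad u\in\sG,\ x\in E.
\end{equation}
If $(u_n)$ is $\sA_1$-Cauchy, then $\tilde u_n'$ converges in $L^2(V)$ and $u_n$ converges in $L^2(E,\mu)$. By \eqref{eq:holder} and \eqref{eq:point}, $\tilde u_n$ also converges uniformly on bounded subsets of $V$. The limit is therefore $\tilde u$ for some $u\in\sG$, and $u_n\to u$ in the $\sA_1$-norm. So the form is closed. It is Markovian by the inequality in \eqref{eq:proj} with $v=(0\vee\tilde u)\wedge1$.

The space $\sC:=C_c^\infty(V)|_E$ is contained in $\sG\cap C_c(E)$, and it is dense in $C_c(E)$ and in $L^2(E,\mu)$. By the identity in \eqref{eq:proj}, a function $u\in\sG$ satisfies \eqref{eq:R} as soon as
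\begin{equation}\label{eq:weak}
\sA_\alpha(u,v)=(f,v)_\mu\quad\text{for all }v\in\sC.
\end{equation}
Taking $f=0$ and using Lemma~\ref{LMU}, we see that only $0$ is $\sA_1$-orthogonal to $\sC$. Hence $\sC$ is dense in $\sG$ and the form is regular.

For $f\in C_c(E)$, the $L^2$-resolvent $u\in\sG$ of $f$ satisfies \eqref{eq:weak}, and $\tilde u$ is admissible. Since $u$ is continuous, $R_\alpha f=u$ outside a set of zero capacity. That set is empty, because by \eqref{eq:point} the capacity of $\{x\}$ is at least $1/C_x$.
\end{proof}

\subsection{Image regularization of a triple}\label{SEC32}

We recall the construction in \cite[\S\S2--3]{L22}. Let $I=[p,q]$ with $-\infty\le p<0<q\le\infty$. Let $\bs$ be a non-constant, non-decreasing real function on $(p,q)$, continuous at $0$ with $\bs(0)=0$, and extended to $p$ and $q$ by its limits. Let $\fm$ be a measure on $I$ that is Radon on $(p,q)$ and has no atom at $0$. An endpoint $j\in\{p,q\}$ is \emph{reflecting} if $\bs(j)$ is finite and $\fm$ is finite on a neighbourhood of $j$ in $I$.

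Delete the non-reflecting endpoints from $I$ to get $I_0$. Delete their images from the closure of $\bs(I)$ in $[-\infty,\infty]$ to get $\widehat I$, and put $\widehat\fm:=\fm\circ\bs^{-1}$ on $\widehat I$. Two standing conditions are imposed in \cite{L22}. Condition (DK) says that the deleted images are not isolated in the closure of $\bs(I)$, so that $\widehat I$ has endpoints $\bs(p)$ and $\bs(q)$. Condition (DM) serves to give $\widehat\fm$ full support, which will be a hypothesis for us.

Let $\nu^c$ be the atomless part of the Stieltjes measure $d\bs$ on $(p,q)$, and let $\nu^\pm:=\sum_x|\bs(x\pm)-\bs(x)|\,\delta_x$. Consider the functions
\begin{equation}\label{eq:S}
f(x)=c_0+\int_{(0,x)}g^c\,d\nu^c+\int_{(0,x)}g^+\,d\nu^++\int_{(0,x]}g^-\,d\nu^-
\end{equation}
with $c_0\in\bR$, $g^c\in L^2(\nu^c)$ and $g^\pm\in L^2(\nu^\pm)$. For $x<0$, one reads $\int_{(0,x)}$ as $-\int_{[x,0)}$ and $\int_{(0,x]}$ as $-\int_{(x,0)}$. At an endpoint $j$ with $\bs(j)$ finite, $f(j)$ is defined as a limit. Put
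\[
\sE(f,f):=\tfrac12\left(\|g^c\|^2_{L^2(\nu^c)}+\|g^+\|^2_{L^2(\nu^+)}+\|g^-\|^2_{L^2(\nu^-)}\right).
\]
The domain $\sF$ consists of the functions \eqref{eq:S} in $L^2(I_0,\fm)$ that vanish at each non-reflecting endpoint $j$ with $\bs(j)$ finite. Each $f\in\sF$ is carried to $\widehat I$ by $\widehat f(\bs(x)):=f(x)$ and $\widehat f(\bs(x\pm)):=f(x\pm)$. Set
\[
\widehat\sF:=\{\widehat f:f\in\sF\},\qquad\widehat\sE(\widehat f,\widehat f):=\sE(f,f).
\]
The \emph{image regularized Markov process} of $(I,\bs,\fm)$ is the Hunt process associated with $(\widehat\sE,\widehat\sF)$ on $L^2(\widehat I,\widehat\fm)$. The next lemma and Proposition~\ref{PRD} show in particular that it exists.

\begin{lemma}\label{LMI}
If $\widehat I=E$ and $\widehat\fm=\mu$, then $(\widehat\sE,\widehat\sF)=(\sA,\sG)$.
\end{lemma}
\begin{proof}
For $y\in(l,r)$ let $\rho(y):=\inf\{x:\bs(x)>y\}\in(p,q)$. This generalized inverse carries Lebesgue measure to $d\bs$ and satisfies $\bs(\rho(y)-)\le y\le\bs(\rho(y)+)$. The gaps of $E$ are the non-empty intervals among $(\bs(x-),\bs(x))$ and $(\bs(x),\bs(x+))$, and $\rho=x$ on these two intervals. So the gaps account exactly for the atoms of $d\bs$, and $\rho$ carries Lebesgue measure on $E$ to $\nu^c$. Moreover $\bs(\rho(y))=y$ for all but countably many $y\in E$. Thus $g\mapsto g\circ\rho$ is an isometry of $L^2(\nu^c)$ \emph{onto} $L^2(E,dy)$.

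Given $(g^c,g^+,g^-)$, define
\[
\varphi:=\begin{cases}
g^c\circ\rho&\text{on }E\cap(l,r),\\
g^+(x)&\text{on }(\bs(x),\bs(x+)),\\
g^-(x)&\text{on }(\bs(x-),\bs(x)),\\
0&\text{outside }(l,r).
\end{cases}
\]
By the preceding paragraph, this is an isometry of $L^2(\nu^c)\oplus L^2(\nu^+)\oplus L^2(\nu^-)$ onto the range of $\Pi$. Splitting the interval between $0$ and $\bs(x)$ into its part in $E$ and its gaps, we can rewrite \eqref{eq:S} as
\[
f=v\circ\bs,\qquad v(y):=c_0+\int_0^y\varphi(z)\,dz .
\]
Hence $\widehat f=v|_E$, its extension to $V$ is $v$, and $\sE(f,f)=\frac12\int_V(v')^2dy$.

The finite images of non-reflecting endpoints are exactly the finite ends of $V$. So the boundary condition in $\sF$ says that $v\in\sH$. Under this condition $f$ vanishes on $I_0\setminus\bs^{-1}(E)$. Since $\bs^{-1}(E)\subset I_0$, we get $\int_{I_0}f^2d\fm=\int_Ev^2d\mu$. Therefore $\widehat\sF=\sG$ and $\widehat\sE=\sA$.
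\end{proof}

\section{Skip-free Hunt processes}\label{SEC4}

\subsection{Hitting times and speed measure}

A Hunt process $X$ on $E$ is strong Markov and has c\`adl\`ag paths in $E\cup\{\partial\}$. It is quasi-left-continuous: if stopping times $\sigma_n$ increase to $\sigma$, then $X_{\sigma_n}\to X_\sigma$ a.s.\ on $\{\sigma<\infty\}$. Almost surely, its path on $[0,t]$ is relatively compact in $E$ for each $t<\zeta$; see \cite[Chapter~I, \S9]{BG68}. Write $T_y:=\inf\{t>0:X_t=y\}$ for $y\in E$, and $T_{\pm\infty}:=\infty$.

\begin{definition}[{\cite[Definition~4.1]{L22}}]
A Hunt process $X$ on $E$ is \emph{skip-free} if the following hold for every $x\in E$:
\begin{itemize}
\item[(SF)] $\bP_x$-a.s., no point of $E$ lies strictly between $X_{t-}$ and $X_t$ for any $0<t<\zeta$;
\item[(SR)] $\bP_x(T_y<\infty)>0$ for all $y\in E$;
\item[(SK)] $X_{\zeta-}\notin E$ holds $\bP_x$-a.s.\ on $\{\zeta<\infty\}$.
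\end{itemize}
It is \emph{on its natural scale} if $\bP_x(T_b<T_a)=(x-a)/(b-a)$ for $a<x<b$ in $E$.
\end{definition}

A \emph{window} is a non-empty interval $J=(a,b)\ne\bR$ whose finite ends lie in $E$, where $a=-\infty$ is allowed only if $l\in E$, and $b=\infty$ only if $r\in E$. The set $E_J:=\overline J\cap E$ is then compact. Put
\[
\tau_J:=T_a\wedge T_b,\qquad h_J(x):=\bE_x\tau_J\quad(x\in E_J).
\]
We need three elementary facts about paths. They are also found in \cite[\S4]{L22}, and the argument for the third is that of \cite[Chapter~VII, Proposition~3.1]{RY99}.

\begin{lemma}\label{LMH}
Let $X$ be a skip-free Hunt process and $x,y\in E$.
\begin{itemize}
\item[\rm(1)] If $x<y$, then $\bP_x$-a.s.\ $X_t<y$ for all $t<T_y\wedge\zeta$. The symmetric statement holds if $x>y$.
\item[\rm(2)] $\bP_y(T_y=0)=1$.
\item[\rm(3)] If $J$ is a window containing $x$, then $\bP_x$-a.s.\ $X_t\in J\cap E$ for all $t<\tau_J$, and $h_J(x)<\infty$.
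\end{itemize}
\end{lemma}
\begin{proof}
(1) For $z>x$ let $\sigma_z$ be the entrance time of $E\cap[z,\infty)$. When it is finite, $X_{\sigma_z-}\le z\le X_{\sigma_z}$. We must show that $\sigma_y=T_y$. If $y$ is the right end of a gap, then $X_{\sigma_y-}<y$ on $\{\sigma_y<\infty\}$, and (SF) gives $X_{\sigma_y}=y$. Otherwise take $y_n\in E\cap(x,y)$ increasing to $y$, and let $\sigma:=\lim\sigma_{y_n}\le\sigma_y\le T_y$. On $\{\sigma<\infty\}$, (SF) gives $y_n\le X_{\sigma_{y_n}}\le y$, so $X_\sigma=y$ by quasi-left-continuity. Hence $\sigma=\sigma_y=T_y$.

(2) If $x<y_n\uparrow y$ as above, we have just seen that $T_{y_n}\uparrow T_y$, $\bP_x$-a.s. By (SR) and the strong Markov property,
\[
0<\bE_xe^{-T_y}=\bE_xe^{-T_{y_n}}\cdot\bE_{y_n}e^{-T_y},
\]
so $\bE_{y_n}e^{-T_y}\to1$. The same holds from the right. Thus, with $D:=\inf\{t\ge0:X_t=y\}$, the function $\psi(z):=\bE_ze^{-D}$ is continuous at $y$, where it equals $1$. Since $T_y\le t+D\circ\theta_t$ for $t>0$, we get $\bE_ye^{-T_y}\ge e^{-t}\bE_y\psi(X_t)\to1$ as $t\downarrow0$.

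(3) By (1), $X_t\in J\cap E$ for $t<\tau_J\wedge\zeta$. As $E_J$ is compact, (SK) excludes $\zeta<\tau_J$. This proves the first claim. By symmetry assume that the right end $b$ of $J$ is finite, and let $c:=\min E_J$. By (SR), $\delta:=\bP_c(T_b\le t)>0$ for some $t$. By (1) and the strong Markov property, $\bP_z(T_b\le t)\ge\delta$ for all $z\in J\cap E$. Hence $\bP_x(\tau_J>nt)\le(1-\delta)^n$.
\end{proof}

For a function $w$ on $E_J$, the extension $\tilde w$ is well defined on $\overline J$.

\begin{definition}
A skip-free Hunt process on its natural scale has \emph{speed measure} $\mu$ if $V$ is covered by windows $J$ such that
\begin{equation}\label{eq:speed}
\tilde h_J''=-2\mu\quad\text{on }J.
\end{equation}
\end{definition}

\begin{remark}
The definition in \cite[\S4.3]{L22} requires \eqref{eq:speed} for a particular cover. This consists of the bounded windows if $l,r\notin E$, of the windows $(-\infty,b)$ if only $l$ belongs to $E$, of the windows $(a,\infty)$ if only $r$ does, and of $(-\infty,r)$ and $(l,\infty)$ if both do. The choice is immaterial: Proposition~\ref{PRS} works with any cover, and Proposition~\ref{PRQ} gives \eqref{eq:speed} for every window.
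\end{remark}

\subsection{Resolvent of a skip-free Hunt process}

Let $X$ be skip-free and on its natural scale. For a window $K=(a,b)$ and $x\in K\cap E$, put $\Delta_Kw(x):=w(x)-\bE_xw(X_{\tau_K})$. Since $\tau_K<\infty$ a.s.,
\[
\Delta_Kw(x)=w(x)-\frac{b-x}{b-a}w(a)-\frac{x-a}{b-a}w(b)
\]
when $K$ is bounded. It equals $w(x)-w(b)$ when $a=-\infty$, and $w(x)-w(a)$ when $b=\infty$.

\begin{lemma}\label{LMC}
Let $J$ be a window and $w$ a real function on $E_J$. If $\Delta_Kw\ge0$ on $K\cap E$ for all windows $K\subset J$, then $\tilde w$ is concave on $J$.
\end{lemma}
\begin{proof}
The expression $(b-a)\tilde w(x)-(b-x)\tilde w(a)-(x-a)\tilde w(b)$ is non-negative for $a\le x\le b$ in $E_J$. It vanishes when two variables coincide, and it is affine in each variable on the closure of a gap. So its non-negativity extends, one variable at a time, to all $a\le x\le b$ in the convex hull of $E_J$. Thus $\tilde w$ is concave on this hull. If $J$ is unbounded to the left, the unbounded windows $K\subset J$ show that $w$ is non-increasing. Continuing it as a constant to the left of $l$ then preserves concavity. The right side is symmetric.
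\end{proof}

The next result is the main step.

\begin{proposition}\label{PRS}
A skip-free Hunt process on its natural scale with speed measure $\mu$ has property {\rm(R)}.
\end{proposition}
\begin{proof}
Let $u:=R_\alpha f$ and $g:=f-\alpha u$; both are bounded. Fix a window $J$ satisfying \eqref{eq:speed} and write $h:=h_J$. For a window $K\subset J$ and $x\in K\cap E$,
\begin{equation}\label{eq:dynkin}
\Delta_Kh(x)=\bE_x\tau_K,\qquad\Delta_Ku(x)=\bE_x\int_0^{\tau_K}g(X_t)\,dt .
\end{equation}
The first identity holds because $\tau_J=\tau_K+\tau_J\circ\theta_{\tau_K}$ a.s., by Lemma~\ref{LMH}. The second is Dynkin's formula. Indeed, the resolvent equation $u=R_\beta(g+\beta u)$ and the strong Markov property give
\[
u(x)=\bE_x\int_0^{\tau_K}e^{-\beta t}(g+\beta u)(X_t)\,dt+\bE_x\left[e^{-\beta\tau_K}u(X_{\tau_K})\right],
\]
and we may let $\beta\downarrow0$ since $\bE_x\tau_K<\infty$.

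Let $J'\subset J$ be a window, and suppose that $c_1\le g\le c_2$ on $J'\cap E$. By \eqref{eq:dynkin} and Lemma~\ref{LMH}~(3),
\[
c_1\Delta_Kh\le\Delta_Ku\le c_2\Delta_Kh\quad\text{for all windows }K\subset J'.
\]
So, by Lemma~\ref{LMC}, the functions $\tilde h$, $\tilde u-c_1\tilde h$ and $c_2\tilde h-\tilde u$ are concave on $J'$. Hence $\tilde u$ is continuous on $J'$, and by \eqref{eq:speed},
\begin{equation}\label{eq:sandwich}
2c_1\mu\le-\tilde u''\le2c_2\mu\quad\text{on }J'.
\end{equation}

First take $J'=J$. We find that $g$ is continuous on $J\cap E$, and that $-\tilde u''=2k\mu$ on $J$ for a bounded Borel function $k$. Next, each $x\in J\cap E$ lies in windows $J'\subset J$ for which $J'\cap E$ has arbitrarily small diameter. To get one, choose on each side of $x$ a nearby point of $E$ if $E$ accumulates at $x$ from that side, and otherwise the far end of the adjacent component of $V\setminus E$. Given $\varepsilon>0$, we can therefore cover $J\cap E$ by countably many windows $J'\subset J$ such that $g$ oscillates by at most $\varepsilon$ on $J'\cap E$. Then \eqref{eq:sandwich} gives $|k-g|\le\varepsilon$, $\mu$-a.e.\ on $J$. Thus $-\tilde u''=2g\mu$ on $J$. Since the windows $J$ cover $V$, the function $\tilde u$ is continuous on $V$ and satisfies \eqref{eq:R}.

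As $\tilde u$ is bounded, it remains to show that it vanishes at a finite end of $V$, say at $l\notin E$. Choose $c\in E$ such that $f=0$ to the left of $c$, and let $x\in E\cap(l,c)$. By Lemma~\ref{LMH}~(1), $u(x)=u(c)\,\bE_xe^{-\alpha T_c}$. On $\{T_c<\infty\}$ the path on $[0,T_c]$ is relatively compact in $E$, so $T_c<T_a$ for all $a\in E$ close to $l$. Consequently
\[
|u(x)|\le|u(c)|\lim_{E\ni a\downarrow l}\bP_x(T_c<T_a)=|u(c)|\,\frac{x-l}{c-l}.
\]
This bound passes to $\tilde u$ by interpolation, and so $\tilde u(l+)=0$.
\end{proof}

\section{Quasidiffusions}\label{SEC5}

Let $m:\bR\to[-\infty,\infty]$ be non-decreasing and right continuous. Let $(l_0,r_0)$ be the interior of the interval on which $m$ is finite, and let $E_m$ be the support of $dm$ in $(l_0,r_0)$. The measure $dm$ gives infinite mass to every neighbourhood of a finite $l_0$ or $r_0$. Killing inside is excluded by the following condition of \cite[\S5.1]{L22}:
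\begin{itemize}
\item[(QK)] $l_0=\inf E_m$ if $l_0$ is finite, and $r_0=\sup E_m$ if $r_0$ is finite.
\end{itemize}
In this section we assume (QK), $E_m=E$ and $dm|_E=2\mu$. Equivalently, $(l_0,r_0)=V$ and $dm=2\mu$ on $V$. Such an $m$ exists for every pair $(E,\mu)$: take a distribution function of $2\mu$ on $V$ and extend it right continuously, with infinite values beyond the finite ends of $V$.

Let $W$ be a Brownian motion with jointly continuous occupation density $L^y_t$, and let $H_y$ be its hitting time of $y$. Put
\[
S_t:=\frac12\int_\bR L^y_t\,dm(y),\qquad\gamma_t:=\inf\{s:S_s>t\}.
\]
The \emph{quasidiffusion with speed measure} $m$ is $Y_t:=W_{\gamma_t}$, started in $E$ and killed when it leaves $V$.

We use the following facts from \cite[Chapter~VI]{RY99}. The local time $L^y$ grows only when $W=y$, and $L^y_\infty=\infty$ a.s. Under $\bP_y$, a.s.\ $L^y_t>0$ for all $t>0$. By Tanaka's formula, for $x,y\in[a,b]$,
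\begin{equation}\label{eq:green}
\bE_xL^y_{H_a\wedge H_b}=G_{(a,b)}(x,y):=\frac{2(x\wedge y-a)(b-x\vee y)}{b-a}.
\end{equation}
By monotone convergence this extends to half-lines, with $H_{\pm\infty}:=\infty$ and
\[
G_{(-\infty,b)}(x,y):=2(b-x\vee y),\qquad G_{(a,\infty)}(x,y):=2(x\wedge y-a).
\]
We also use that the time change of a right process by the inverse of a positive continuous additive functional is strong Markov; see \cite[Theorems~A.3.9 and A.3.11]{CF12}.

\begin{proposition}\label{PRQ}
$Y$ is a skip-free Hunt process on $E$ on its natural scale, and it satisfies \eqref{eq:speed} for every window.
\end{proposition}
\begin{proof}
Let $\eta$ be the exit time of $W$ from $V$. On $[0,\eta)$, the functional $S_t=\int_EL^y_t\mu(dy)$ is finite and continuous, and it is constant on time intervals during which $W$ avoids $E$. For a stopping time $\sigma$, the strong Markov property and the continuity of $L$ show that, a.s.\ on $\{\sigma<\infty\}$, for every $t>\sigma$ the increment $L^y_t-L^y_\sigma$ is bounded away from $0$ for $y$ near $W_\sigma$. Since $\mu$ has full support,
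\begin{equation}\label{eq:increase}
S_t>S_\sigma\text{ for all }t>\sigma,\text{ and so }\gamma_{S_\sigma}=\sigma,\quad\text{a.s.\ on }\{\sigma<\eta,\ W_\sigma\in E\}.
\end{equation}
In the same way $S_t=\infty$ for $t>\eta$. If $\eta=\infty$, then $S_{\eta-}=\infty$. Hence in all cases $\zeta=S_{\eta-}$, and $Y$ is the time change by $S$ of $W$ killed at $\eta$. For $t<\zeta$ we have $S_{\gamma_t}=t$, and $W_{\gamma_t}\in E$ because $S$ increases immediately after $\gamma_t$. Also $Y_0=W_0$ by \eqref{eq:increase}. So $Y$ is a c\`adl\`ag strong Markov process on $E$.

\emph{Property} (SF). Apply \eqref{eq:increase} to the first entrance of $W$ into $E$ after each rational time. It follows that, a.s., $W$ avoids $E$ on every open subinterval of $[0,\eta)$ on which $S$ is constant. This applies to $(\gamma_{t-},\gamma_t)$, during which $W$ visits every point strictly between $Y_{t-}$ and $Y_t$.

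\emph{Property} (SR). Let $y\in E$ differ from the starting point. If $Y_t=y$, then $H_y\le\gamma_t<\eta$ and $S_{H_y}\le t$. Together with \eqref{eq:increase}, this gives
\begin{equation}\label{eq:hit}
T_y=S_{H_y}\text{ and }\gamma_{T_y}=H_y\text{ on }\{H_y<\eta\},\qquad T_y=\infty\text{ otherwise}.
\end{equation}
The event $\{H_y<\eta\}$ has positive probability. Returning to the starting point by way of $y$ then has positive probability too.

\emph{Property} (SK). If $\zeta<\infty$, then $\eta<\infty$ and $W_\eta$ is a finite end of $V$. For a sequence $y_n\in E$ tending monotonically to that end, $H_{y_n}<\eta$ for large $n$ and $H_{y_n}\to\eta$. By \eqref{eq:hit}, $\gamma_{\zeta-}=\eta$. So $Y_t\to W_\eta\notin E$ as $t\uparrow\zeta$; that is, $Y_{\zeta-}=\partial$.

\emph{Quasi-left-continuity.} Let stopping times $\tau_n$ of $Y$ increase to $\tau$. Then the $\gamma_{\tau_n}$ are stopping times of $W$, and they increase to a stopping time $\sigma$. On $\{\tau<\zeta\}$ we have $\sigma<\eta$, $W_\sigma\in E$ and $S_\sigma=\tau$. So $\gamma_\tau=\sigma$ by \eqref{eq:increase}, and $Y_{\tau_n}\to Y_\tau$. On $\{\zeta\le\tau<\infty\}$ the convergence follows from $Y_{\zeta-}=\partial$. Thus $Y$ is a skip-free Hunt process.

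\emph{Scale and speed measure.} Let $J=(a,b)$ be a window and $x\in J\cap E$. Then $H:=H_a\wedge H_b<\eta$, $\bP_x$-a.s. By \eqref{eq:hit}, $\tau_J=S_H$ and $Y_{\tau_J}=W_H$. Hence $Y$ is on its natural scale, and by \eqref{eq:green},
\[
h_J(x)=\int_JG_J(x,y)\,\mu(dy).
\]
At a finite end of $J$ both sides vanish, by Lemma~\ref{LMH}~(2). As a function of $x\in\overline J$, the right side is continuous, affine on gaps and constant on any outer half-line in $J$. It therefore equals $\tilde h_J$. Since $\partial_x^2G_J(\cdot,y)=-2\delta_y$ on $J$, \eqref{eq:speed} follows.
\end{proof}

\section{Equivalence of the three processes}\label{SEC6}

We can now state and prove \cite[Theorem~6.1]{L22}.

\begin{theorem}\label{THM}
Let $E$ be a nearly closed subset of $\bR$ and $\mu$ a Radon measure on $E$ with full support. All processes of the following three kinds have one and the same transition function:
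\begin{itemize}
\item[\rm(i)] the image regularized Markov process of a triple $(I,\bs,\fm)$ with $\widehat I=E$ and $\widehat\fm=\mu$;
\item[\rm(ii)] a skip-free Hunt process on $E$, on its natural scale and with speed measure $\mu$;
\item[\rm(iii)] a quasidiffusion whose speed measure $m$ satisfies {\rm(QK)}, $E_m=E$ and $dm|_E=2\mu$.
\end{itemize}
Moreover, the processes in {\rm(i)} and {\rm(iii)} are themselves of kind {\rm(ii)}. In particular, a process of kind {\rm(ii)} exists and is unique up to equivalence.
\end{theorem}
\begin{proof}
A process of kind (i) has property (R) by Lemma~\ref{LMI} and Proposition~\ref{PRD}. A process of kind (ii) has property (R) by Proposition~\ref{PRS}. A process of kind (iii) exists, and every such process is of kind (ii) by Proposition~\ref{PRQ}. By Lemma~\ref{LMU}, all of them are equivalent. Finally, a process of kind (i) is a Hunt process which, from every starting point, has the same law on c\`adl\`ag paths as the quasidiffusion. So it is of kind (ii) as well.
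\end{proof}

\end{document}
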